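# Identification of stable irreducible state-spaces for stochastic reaction networks with two species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Once the irreducible state-spaces of a stochastic reaction network are known, one wants to know on which of them the dynamics is stable. We give necessary and sufficient conditions for arbitrary mass-action networks with two species, with no restriction on the reaction graph or on the order of the reactions. For almost all rate constants, we determine whether the Markov chain is transient, recurrent with heavy tails, or positive recurrent with all moments finite. Away from the axes the conditions are read from a Newton polygon. Near an axis, where arbitrarily many time-scales can interact, an algebraic elimination always reduces the generator to that of a Markov-modulated Brownian motion. When both species degrade, we show that recurrence implies positive recurrence for almost all rate constants, except in one explicit configuration. This configuration is impossible for reactions of order at most two. At order three it can produce null recurrence on an open set of rate constants.

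## 1 Introduction

Chemical species inside a cell are often present in small numbers, and their copy-numbers are then modeled by a continuous-time Markov chain. Steady-state predictions, time-averages and reductions of multiscale models all presuppose that this chain has a stationary distribution. Many of them also require finite moments.

We consider networks with two species $\mathbf S_1,\mathbf S_2$ and $K$ reactions. Reaction $k$ has reactant vector $\nu_k=(a_k,b_k)\in\mathbb N_0^2$ and stoichiometry vector $\zeta_k=(u_k,v_k)\ne0$, with $\nu_k+\zeta_k\in\mathbb N_0^2$. At the state $z=(x,y)$ it fires at the mass-action rate
$$\lambda_k(z)=\theta_k\,(x)_{a_k}(y)_{b_k},\qquad (x)_a=x(x-1)\cdots(x-a+1),$$
where $\theta_k>0$. The generator is
$$Qf=\sum_k\lambda_k\,\Delta_kf,\qquad \Delta_kf(z)=f(z+\zeta_k)-f(z).$$
We assume that the $\zeta_k$ span $\mathbb R^2$. Networks of rank one were classified by Wiuf and Xu [19].

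Gupta and Khammash [12] developed a method for finding the closed communication classes, or *irreducible state-spaces*, of reaction networks. Their purpose was to describe the stationary distributions, whose existence has to be checked separately on each infinite class. Most known tests for this are only sufficient. They include complex balance [6] and linear Foster–Lyapunov functions [8, 11]. They also include weak reversibility, which was recently shown to imply positive recurrence for two species [1] and in general [7, 17]. Linear networks admit a spectral classification [20].

General nonlinear networks are difficult already in the plane. Events near the axes can make a deterministically stable network null recurrent or transient [4, 5], and noise can stabilize a network whose rate equations blow up [2]. The closest earlier work is that of Agazzi and Laurence [3]. Under non-degeneracy and drift assumptions, they construct a Lyapunov function away from the axes when all attracting curves at infinity point inward. They leave aside the behavior at the axes and do not seek a complete classification.

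This paper gives a classification that includes the axes. Call the chain on an irreducible state-space *moment-stable* if it is positive recurrent and its stationary distribution has finite moments of every order. Call it *heavy-tailed* if it is recurrent but not moment-stable. For every network and almost every $\theta$, Theorem 4.1 determines whether the chain is transient, heavy-tailed or moment-stable. Theorem 4.2 then settles positive recurrence for networks in which both species degrade, apart from one configuration. We do not separate null from positive recurrence in the remaining heavy-tailed cases.

Several ingredients have precedents. The distinction between attracting and repelling curves, the use of noise near repelling curves, and the patching of local Lyapunov functions appear in [2, 3], and for diffusions in [13]. A hierarchy of averages near an axis is used for weakly reversible networks in [1]. Lamperti-type criteria on strips with a finite irreducible limiting phase chain are proved in [14]. Our main new tool is a Gaussian elimination over formal differential operators, which handles any number of time-scales and infinitely many phases. It is an operator version of stochastic complementation [15], and we identify its output by a maximum-principle argument in the spirit of Courrège [9].

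Section 2 collects preliminary facts. Section 3 computes the dynamics at infinity and Section 4 states the classification. Section 5 summarizes the procedure, Section 6 gives examples and Section 7 concludes. The longer proofs are in the Appendix.

## Notation

We write $|z|=x+y$ and $z^{\nu_k}=x^{a_k}y^{b_k}$. A statement holds at *far* states if it holds outside a finite set. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The *order* of the network is $\max_k(a_k+b_k)$. Recurrence and transience refer to the jump chain, so an explosive chain is transient.

## 2 Preliminaries

### 2.1 Irreducible state-spaces in the plane

The irreducible state-spaces do not depend on $\theta$, and the finite ones are moment-stable. From now on we fix an infinite one, $\mathcal E$. We call it *thin* if one coordinate is bounded on it, and *full* otherwise.

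**Proposition 2.1.** *If $x$ is unbounded on $\mathcal E$, then $\mathcal E+(e,0)\subset\mathcal E$ for some integer $e>0$. If $\mathcal E$ is full, it contains every point with two sufficiently large coordinates in some coset of the lattice $\mathbb L=\sum_k\mathbb Z\zeta_k$.*

**Proof.** A reaction sequence that can fire from one state can fire from any larger state. Hence $z,z+d\in\mathcal E$ with $d\ge0$ implies $\mathcal E+d\subset\mathcal E$. If $x$ is unbounded, Dickson's lemma supplies such a $d$ with $d_1>0$. If $y$ is bounded, then $d_2=0$.

If both coordinates are unbounded, the same argument shows that $\mathcal E$ has states with both coordinates arbitrarily large. Every reaction can fire there and can be undone. So every element of $\mathbb L$ is a sum of stoichiometry vectors. Choose $e$ with $e\mathbb Z^2\subset\mathbb L$. For some $M_1$, each of the finitely many vectors in $\mathbb L\cap[-e,e]^2$ is realized by a reaction sequence that can fire throughout $[M_1,\infty)^2$. These steps connect all points of a coset in that quadrant, which proves both claims. $\square$

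### 2.2 Foster–Lyapunov criteria

We use four criteria for functions on $\mathcal E$. The first three are standard [10, 16].

* **(F1)** If $V\to\infty$ and $QV\le0$ at far states, the chain is recurrent.
* **(F2)** If $V\to\infty$ and $QV\le-c|z|^p$ at far states, with $p\ge0$, the chain is positive recurrent with finite $p$-th stationary moment.
* **(F3)** If $V>0$, $\inf V=0$ and $QV\le0$ at far states, the chain is transient.
* **(F4)** If $U\ge0$ is unbounded, has polynomial growth, and satisfies $QU\ge0$ at the far states where $U>0$, the chain is not moment-stable.

To see (F4), take $C$ so large that $U'=(U-C)_+$ vanishes somewhere and $QU'\ge0$ everywhere. A stationary distribution $\pi$ with all moments finite would give $\pi(QU')=0$, and hence $QU'=0$. By irreducibility $U'$ would vanish identically, which is false.

## 3 Computing the dynamics at infinity

When $\mathcal E$ is full we exclude the following cancellations:
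$$\text{for each }\nu,\text{ each of }\sum_{k:\nu_k=\nu}\theta_ku_k\text{ and }\sum_{k:\nu_k=\nu}\theta_kv_k\text{ is nonzero unless all its terms vanish.}\tag{3.1}$$

### 3.1 States where both species are abundant

For a linear form $\ell(z)=\ell_1x+\ell_2y$ put
$$P_\ell(z)=\sum_k\theta_k\,\ell(\zeta_k)\,z^{\nu_k},\qquad P_\ell^+(z)=\sum_k\theta_k\,|\ell(\zeta_k)|\,z^{\nu_k}.$$
The deterministic velocity in the coordinates $(\log x,\log y)$, and its size without cancellations, are
$$F=(P_x/x,\;P_y/y),\qquad \Lambda=P_x^+/x+P_y^+/y .$$

A *direction* is a vector $w\in(0,\infty)^2$ up to scaling. It is an *edge direction* if the maximum $d_w$ of $\langle w,\cdot\rangle$ over the exponents of $\Lambda$ is attained more than once. Thus the edge directions are the positive outer normals of the Newton polygon of $\Lambda$. We represent them by coprime integers. They divide the other directions into finitely many *sectors*.

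Let $\tau_w(z)=w_1\log y-w_2\log x$, and let $\Gamma(w,\tau)$ be the curve $\{\tau_w=\tau\}$. As $z\to\infty$ along this curve, $F/\Lambda$ converges, locally uniformly in $\tau$, to a vector $\Phi_w(\tau)$. Within a sector this vector is constant, and it is nonzero by (3.1). The limiting velocity of $\tau_w$ is
$$A_w(\tau)=w_1\Phi_{w,2}(\tau)-w_2\Phi_{w,1}(\tau).$$

We call $\Gamma(w,\tau)$ a *rest curve* if $A_w(\tau)=0$. When $w$ is not an edge direction we consider only $\tau=0$. On a rest curve $\Phi_w(\tau)=Bw$ for a real number $B$, its *radial speed*. A rest curve is *attracting* if $w$ is an edge direction and $A_w'(\tau)<0$, or if $w$ lies in a sector and $B>0$.

The radial speed can vanish for all $\theta$, for example when a fast reversible reaction is in equilibrium. The motion along the curve is then detected by a slower variable. We call a rest curve *outward* (respectively *inward*) if there is a linear form $\ell$ such that, along the curve,
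$$\lim\frac{\ell(z)}{|\ell_1|x+|\ell_2|y}>0\qquad\text{and}\qquad\lim\frac{P_\ell}{P_\ell^+}>0\quad(\text{respectively}<0).\tag{3.2}$$
If $B\ne0$, one can take $\ell=x$, and the sign is that of $B$.

### 3.2 States where only one species is abundant

Suppose that $x$ is unbounded on $\mathcal E$. The construction for the $y$-axis is obtained by exchanging the species. Let $Y$ be the set of values of $y$ on $\mathcal E$. We call them *phases*.

Write $t=\log x$ and $D=x\partial_x=\partial_t$. We work with formal series $\sum_{j\le j_0}x^jp_j(D)$, where the $p_j$ are polynomials and $p(D)x^j=x^jp(D+j)$. By Taylor's formula, the shift $x\mapsto x+u$ corresponds to
$$\mathsf T_u=\sum_{j\ge0}u^jx^{-j}\binom Dj .$$
The generator therefore becomes a $Y\times Y$ matrix of series,
$$(\mathbf Qf)(y)=\sum_k\lambda_k(x,y)\big(\mathsf T_{u_k}f(y+v_k)-f(y)\big).$$

The *degree* $d_i$ of row $i$ of such a matrix is the highest power of $x$ in that row. The coefficient of $x^{d_i}$ is the *leading row*. Phase $i$ is *active* if its leading row involves $D$, and *passive* otherwise. To *eliminate* a set $J$ of phases, with complement $I$, is to pass to the Schur complement
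$$\mathbf Q_{II}-\mathbf Q_{IJ}\mathbf Q_{JJ}^{-1}\mathbf Q_{JI}.$$

If $\mathcal E$ is thin, put $M=\max Y$. If it is full, we need a description of the large phases. Let $(m,n)$ be the lexicographically largest $\nu_k$ with $v_k\ne0$. Let $(m',n')$ be the largest with $v_k=0$, and set $m'=-\infty$ if there is none. Define
$$\bar v=\sum_{\nu_k=(m,n)}\theta_kv_k,\qquad G\varphi(y)=\sum_{a_k=m}\theta_k(y)_{b_k}\big(\varphi(y+v_k)-\varphi(y)\big),$$
and, when $m'>m$,
$$\bar u=\sum_{\nu_k=(m',n')}\theta_ku_k,\qquad\beta(y)=\sum_{a_k=m'}\theta_ku_k(y)_{b_k}.$$
By (3.1), $\bar u$ and $\bar v$ are nonzero. Note that $\bar v<0$ forces $n\ge1$.

Choose $M\ge\max_kb_k$ so that, for $y>M$, the drift of $G$ has the sign of $\bar v$ and, if $m'>m$, $\beta(y)$ has the sign of $\bar u$. The leading row at a phase $y>M$ is then
$$G\ \text{ if }m'\le m,\qquad\beta(y)D+G\ \text{ if }m'=m+1,\qquad\beta(y)D\ \text{ if }m'\ge m+2.\tag{3.3}$$

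The *reduction* of $\mathbf Q$ has two steps.

1. If $\mathcal E$ is full, $m'\le m$ and $\bar v<0$, eliminate all phases $y>M$ together.
2. As long as the current matrix has a passive phase $y\le M$, eliminate the smallest one.

**Proposition 3.1.** *All these eliminations are possible, and no row ever vanishes. On the nonempty set $I$ of remaining phases, the leading rows form an operator*
$$\mathcal Lf(t,i)=\alpha_i\,\partial_t^2f(t,i)+\beta_i\,\partial_tf(t,i)+\sum_{j\in I}R_{ij}f(t,j),\tag{3.4}$$
*where $\alpha_i\ge0$ and $R$ is a Markov generator on $I$. Every recurrent class $\mathcal C$ of $R$ consists of active phases and has a stationary distribution $\pi_{\mathcal C}$ with all moments finite. It can be infinite only if $m'=m+1$ and $\bar v<0$.*

The proof is in Section A.1. The operator $\mathcal L$ generates a Brownian motion for $\log x$ whose drift and variance are modulated by $R$. Its mean drift in a recurrent class is
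$$\chi(\mathcal C)=\sum_{i\in\mathcal C}\pi_{\mathcal C}(i)\,\beta_i .$$

### 3.3 Conditions on the rate constants

No condition is needed when $\mathcal E$ is thin. When it is full we impose the following.

**Assumption 3.2.** *Condition (3.1) holds, and:*

1. *for each edge direction, the zeros of $A_w$ are simple and $A_w(\pm\infty)\ne0$;*
2. *each attracting rest curve is inward or outward;*
3. *on both axes, $\chi(\mathcal C)\ne0$ for each infinite recurrent class.*

Under this assumption there are finitely many rest curves. Finite classes with $\chi=0$ are allowed.

**Proposition 3.3.** *Assumption 3.2 holds for Lebesgue-almost every $\theta\in(0,\infty)^K$.*

**Proof.** Condition (3.1) and the conditions $A_w(\pm\infty)\ne0$ remove finitely many hyperplanes. Fix an edge direction $w$ and put $p=(1,e^{\tau/w_1})$. Then $A_w(\tau)$ is a positive multiple of $\sum_k\theta_kp^{\nu_k}c_k(\tau)$, where
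$$c_k(\tau)=\frac{w_1v_k}{p_2}\,\mathbf 1\{\langle w,\nu_k\rangle-w_2=d_w\}-w_2u_k\,\mathbf 1\{\langle w,\nu_k\rangle-w_1=d_w\}.$$

Call $\tau$ *singular* if all $c_k(\tau)$ vanish. This requires $w=(1,1)$ and that all reactions of highest order have $\zeta_k$ parallel to $p$. So there is at most one singular value $\tau_*$. If it exists, then $\Phi_w(\tau)=q(\tau)(1,e^{\tau_*-\tau})$, where $q$ is a positive multiple of a nonzero linear form in $\theta$. Hence
$$A_w'(\tau_*)=-q(\tau_*)=-B.\tag{3.5}$$
Outside one more hyperplane, this zero is simple and has $B\ne0$.

The nonsingular pairs $(\theta,\tau)$ with $A_w(\tau)=0$ form a smooth hypersurface. Sard's theorem for its projection to $\theta$ shows that these zeros are simple for almost every $\theta$.

At such a zero choose $j$ with $c_j(\tau)\ne0$, and a form $\ell\ne0$ with $\ell(\zeta_j)=0$. The first limit in (3.2) is nonzero. This is automatic if $w_1\ne w_2$, and it follows from $c_j(\tau)\ne0$ otherwise. We make it positive by choosing the sign of $\ell$. The second limit is a positive multiple of a linear form in $\theta$. This form is nonzero because the rank is two, and it does not involve $\theta_j$. It is therefore independent of $\sum_k\theta_kp^{\nu_k}c_k(\tau)$. The pairs $(\theta,\tau)$ with $c_j(\tau)\ne0$ at which both forms vanish make up a manifold of dimension $K-1$, whose projection is null. This proves (1) and (2).

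For (3) we may suppose $m'=m+1$. Take a reaction $k$ with $\nu_k=(m',n')$ and fix the other rate constants. For all but countably many $\theta_k$, we have $\beta(y)\ne0$ for every $y\ge n'$. These phases are then active and, by (A.2) below, are never eliminated. Since $\theta_k$ occurs only in their diagonal entries, $I$ and $R$ do not depend on it. For an infinite class, $\chi(\mathcal C)$ is affine in $\theta_k$ with slope $u_k\sum_i\pi_{\mathcal C}(i)(i)_{n'}\ne0$. The reduction depends measurably on $\theta$, so Fubini's theorem completes the proof. $\square$

## 4 Identifying the stable state-spaces

An *escape route* is any one of the following.

* **(E1)** An attracting outward rest curve.
* **(E2)** A recurrent class on an axis with $\chi(\mathcal C)>0$.
* **(E3)** An axis with $m'=m+1$, $n'\ge n$, $\bar u>0$ and $\bar v>0$.

An *expansion* is either a rest curve with $B>0$, or a phase $i\in I$ on an axis with $\alpha_i>0$ or $\beta_i>0$. When $\mathcal E$ is thin, only (E2) and the expansions on its own axis are counted.

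**Theorem 4.1.** *Let $\mathcal E$ be an infinite irreducible state-space of a two-species mass-action network of rank two. If $\mathcal E$ is full, suppose that Assumption 3.2 holds.*

* **(A)** *If there is an escape route, the chain on $\mathcal E$ is transient.*
* **(B)** *If there is an expansion but no escape route, the chain is recurrent and heavy-tailed.*
* **(C)** *If there is neither, the chain is positive recurrent and all its stationary moments are finite.*

**Proof.** See the Appendix. $\square$

The three cases are exhaustive and their conclusions are mutually exclusive. Each condition is therefore necessary as well as sufficient.

In biological models one usually has the degradation reactions $\mathbf S_1\to\emptyset$ and $\mathbf S_2\to\emptyset$. The irreducible state-space is then unique, since the origin can be reached from every state. For full $\mathcal E$, we say that an axis has an *overshoot* if
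$$m'=m+1,\qquad n'\ge n,\qquad\bar u>0,\qquad\bar v<0.$$
Informally, $\log x$ then grows by a power of $y$ while $y$ decays. The overshoot is *coupled* if $m\ge1$.

**Theorem 4.2.** *Suppose that both species degrade. For almost every $\theta$ for which neither axis has a coupled overshoot, the chain on $\mathcal E$ is positive recurrent if there is no escape route, and transient otherwise.*

**Proof.** See the Appendix. $\square$

A coupled overshoot has $m'\ge2$ and $n'\ge1$, so it needs a reaction of order at least three.

**Corollary 4.3.** *Suppose that the network has order at most two, with arbitrary products, and that both species degrade. For almost every $\theta$, the chain on $\mathcal E$ is positive recurrent if and only if there is no escape route.*

Section 6.2 shows that this fails at order three.

## 5 Algorithm

The results are applied as follows.

1. On each axis along which $\mathcal E$ is unbounded, carry out the reduction to obtain $\alpha$, $\beta$ and $R$. Test (E2), and test (E3) if $\mathcal E$ is full.
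2. If $\mathcal E$ is full, find the rest curves and their radial speeds from the Newton polygon, and test (E1). By the proof of Proposition 3.3, for almost every $\theta$ it suffices to try $\ell=x$ and the forms that annihilate a stoichiometry vector.
3. If an escape route was found, output *transient*. Otherwise output *heavy-tailed* or *moment-stable*, according to whether there is an expansion.

The reduction needs finitely many eliminations and finitely many terms of each series. All quantities are algebraic in $\theta$, except those that come from eliminating the phases $y>M$ or from averaging over an infinite class. These are expectations for one-dimensional chains with negative drift, and we make no claim about evaluating them exactly.

## 6 Examples

### 6.1 A family with all three behaviors

Following the idea of [4], consider for $j=0,1,2$ the network
$$\emptyset\xrightarrow{\theta_1}\mathbf S_1+\mathbf S_2,\qquad j\mathbf S_1+\mathbf S_2\xrightarrow{\theta_2}j\mathbf S_1,\qquad5\mathbf S_1+2\mathbf S_2\xrightarrow{\theta_3}3\mathbf S_2\xrightarrow{\theta_4}2\mathbf S_1 .$$
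Its irreducible state-space is full, and Assumption 3.2 holds for every $\theta$. The edge directions are $(1,1)$ and $(1,5)$. The only rest curve is $2\theta_4y=5\theta_3x^5$. It is attracting with $B=0$, and $\ell=y$ shows that it is inward. The $y$-axis has no active phases.

On the $x$-axis, eliminating phase $0$ turns row $1$ into
$$\theta_2(x)_j(\mathsf T_1-1)f(1)+\theta_1\big(\mathsf T_1f(2)-f(1)\big),$$
while the higher phases are passive and move upward.

* For $j=0$, phase $1$ is passive and the chain is moment-stable.
* For $j=1$, phase $1$ has $\beta_1=\theta_2$ but is transient for $R$, so the chain is heavy-tailed.
* For $j=2$, phase $1$ is a recurrent class with $\chi=\theta_2$, so the chain is transient.

### 6.2 Null recurrence despite inflow and degradation

Consider the network of order three
$$\emptyset\underset{\theta_2}{\overset{\theta_1}{\rightleftharpoons}}\mathbf S_1,\quad\emptyset\underset{\theta_4}{\overset{\theta_3}{\rightleftharpoons}}\mathbf S_2\xrightarrow{\theta_5}2\mathbf S_2,\quad\mathbf S_1+\mathbf S_2\xrightarrow{\theta_6}\mathbf S_1,\quad2\mathbf S_1+\mathbf S_2\xrightarrow{\theta_7}3\mathbf S_1+\mathbf S_2,$$
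with $\theta_4\ne\theta_5$. Here $\mathcal E=\mathbb N_0^2$. There are no rest curves, and the $y$-axis has no escape route.

The $x$-axis has a coupled overshoot. Its only recurrent class is $\{0,1\}$, with $R_{01}=\theta_3$, $R_{10}=\theta_6$, $\beta_0=-\theta_2$ and $\beta_1=\theta_7$. By Theorem 4.1, the chain is recurrent exactly when $\theta_3\theta_7\le\theta_2\theta_6$.

We claim that it is not positive recurrent when $\theta_5-\theta_4\ge\theta_1$. Start from $(0,1)$. The first molecule of $\mathbf S_1$ arrives at an independent exponential time of rate $\theta_1$. The number of living descendants of the initial molecule at that time has infinite mean. So it suffices to show that the mean hitting time of the origin from $(1,y)$ is at least $cy$ for large $y$.

With probability at least $c$, the chain moves from $(1,y)$ to some $(2,y')$ with $y'\ge cy$ before $x$ vanishes. Suppose now that $x\ge2$ and that at least $y'/2$ molecules of $\mathbf S_2$ remain. Before reaction 7 next fires, the expected number of $\mathbf S_2$ molecules lost is at most $C/x$, and the probability of losing an $\mathbf S_1$ molecule is at most $C/(xy')$. Summing over $x\le e^{\varepsilon y'}$ shows that, for small $\varepsilon$, the chain reaches $x\ge e^{\varepsilon y'}$ with probability at least $1/2$. The species $\mathbf S_1$ is removed only by first-order degradation, so clearing these molecules takes mean time at least $\varepsilon y'/\theta_2$. This proves the claim.

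The chain is therefore null recurrent on the open set $\{\theta_3\theta_7<\theta_2\theta_6,\ \theta_5>\theta_1+\theta_4\}$.

## 7 Conclusion

For two species and almost all rate constants, both recurrence and moment-stability are determined by the rest curves and by one reduced operator on each axis. With degradation, the same data determine positive recurrence unless there is a coupled overshoot.

The exceptional rate constants, the general threshold between null and positive recurrence, and the detection of explosion among transient chains remain open. With many species, stochastic networks can simulate Turing machines [18], so an equally explicit classification in all dimensions seems unlikely.

## Appendix: Proofs of Proposition 3.1 and Theorems 4.1 and 4.2

Estimates on $\mathcal E$ are asserted at far states only. Functions constructed on a region are also defined, by the same formulas, one jump outside it.

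### A.1 The reduction near an axis

For small $\eta>0$ let $\Omega=\{(x,y)\in\mathcal E:y\le2x^\eta\}$. Its *rim* is the part where $y\ge x^\eta$. Consider a stage of the reduction with eliminated set $J$ and remaining set $I$, and suppose that
$$\mathbf Q_{JJ}\text{ is invertible},\qquad-\mathbf Q_{JJ}^{-1}\mathbf Q_{JI}=\Pi+O(1/x)\ \text{ with }\Pi\text{ a stochastic matrix}.\tag{A.1}$$
We extend $\Pi$ by the identity on $I$. For infinite blocks, the coefficient of each $x^jD^l$ is understood as a linear map between spaces of functions of polynomial growth in $y$.

Property (A.1) is trivial for $J=\emptyset$. It also holds after Step 1. In that case the jump chain of $G$ has bounded jumps of mean at most $-c$ on $J$, and the holding rates are at least $c$. So every moment of its number of steps in $J$ is polynomially bounded in the starting point. The Green operator therefore inverts $-G_{JJ}$ on functions of polynomial growth, with injectivity following from optional stopping. Hence $\mathbf Q_{JJ}=x^m(G_{JJ}+O(1/x))$ is inverted by a formal Neumann series, and $\Pi$ is the exit distribution.

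Let $\mathcal L$ denote the matrix of leading rows at the current stage. A *test function of type $(s,q)$* is a function $f(t,i)$ on $[1,\infty)\times I$, smooth in $t$, such that $f$ and each of its derivatives are $O(te^{st}(1+i)^q)$.

**Lemma A.1.** *Let $N$ be large, and let $\eta$ be small in terms of $N$ and $q$. Neither choice depends on $s$. Every test function $f$ of type $(s,q)$ has a lift $\hat f$ with the following properties on $\Omega$, where $t=\log x$.*

* **(a)** *On $I$ we have $\hat f=f$. On all phases, $\hat f=\Pi f+O(x^{s-1/2})$ and $x(\hat f(x,y)-\hat f(x-1,y))=\Pi Df+O(x^{s-1/2})$.*
* **(b)** *For $i\in I$, $Q\hat f(x,i)=x^{d_i}\big(\mathcal Lf(t,i)+O(x^{s-1/2})\big)$. If row $i$ vanishes, then instead $Q\hat f(x,i)=O(x^{s-N+N_0})$, with $N_0$ independent of $N$.*
* **(c)** *On $J$, $Q\hat f=-x^{s-N}(1+o(1))$.*

*There is also a lift $\tilde f\ge\hat f$ that satisfies (b), equals $f+O(x^{s-2N})$ on $I$, and has $Q\tilde f<0$ on $J$. If Step 1 was performed, then $\tilde f\ge1$ on the rim. Otherwise $\tilde f=\hat f$. The estimates are uniform over test functions with common bounds on their derivatives.*

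**Proof.** On $J$, define $\hat f$ by truncating the series
$$-\mathbf Q_{JJ}^{-1}\big(\mathbf Q_{JI}f+x^{s-N}\mathbf 1\big).$$
Formally, applying $\mathbf Q$ gives $-x^{s-N}$ on $J$. On $I$ it gives the Schur complement applied to $f$, plus $O(x^{s-N+N_0})$.

If enough terms are kept, Taylor's theorem makes these identities valid for $Q$ up to $O(x^{s-N-1}t(1+y)^{q'})$, for some $q'$ independent of $s$. After enlarging $q'$, the non-leading terms in (a), and those in (b) divided by $x^{d_i}$, are $O(x^{s-1}t(1+y)^{q'})$. These bounds are uniform in the phase, because either $I$ is finite or only finitely many rows have been altered. Taking $\eta q'<1/2$ proves (a)–(c).

If Step 1 was performed, set $\tilde f=\hat f+x^{s-2N}e^{\varepsilon y}$. Since $\bar v<0$, for small $\varepsilon$ we have $Ge^{\varepsilon y}\le-cy^ne^{\varepsilon y}$ at large $y$. The other contributions to $Q$ are smaller by a factor $O((1+y)^C/x)$, because $m'\le m$. So $Q$ applied to the added term is negative for large $y$ in $\Omega$, and is $O(x^{s-2N+m})$ for the other $y$. The remaining claims follow. $\square$

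**Proof of Proposition 3.1.** We first show that, at any stage satisfying (A.1), every row is nonzero and has the leading form (3.4).

Fix $i\in I$. Let $f\ge0$ be smooth on $\mathbb R\times I$ and vanish only at $(0,i)$. Suppose that $f(t,j)=1$ whenever $|t|\ge1$ or $j$ is outside a finite set. For large $t_0$, let $\tilde f$ be the second lift of $f(t-t_0,\cdot)$. Let $z_0=(x_0,y_0)$ minimize it over $\Omega\cap\{|\log x-t_0|\le2\}$.

By Proposition 2.1 the minimum tends to $0$ as $t_0\to\infty$. On the rim, and where $|\log x-t_0|\ge1$, we have $\tilde f\ge1-o(1)$. Hence all neighbors of $z_0$ lie in the region, and $Q\tilde f(z_0)\ge0$. Thus $y_0\notin J$, which forces $y_0=i$ and $\log x_0-t_0\to0$.

*Row $i$ is nonzero.* Suppose otherwise. Choose $f(t,i)=t^2$ near $0$, and $f(\cdot,j)=1$ for $j\ne i$. Then $Q\tilde f\le Cx^{-N+N_0}$ on the phases $J\cup\{i\}$. By Proposition 2.1, a fixed reaction sequence leads from $(x_0,i)$ through $(x_0+e,i)$ to $(x_0+2e,i)$. The rates of the enabled reactions along it lie between $c$ and $Cx_0^{a}$, where $a=\max_ka_k$.

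If $\tilde f$ exceeds its minimum by $\xi$ at a state of this path with phase in $J\cup\{i\}$, then the excess at the next state is at most $Cx_0^a\xi+Cx_0^{-N+N_0}$. For large $N$, induction along the path shows that the excess stays $O(x_0^{-3})$ and that the path avoids $I\setminus\{i\}$. But the second difference of $\tilde f(\cdot,i)$ at $x_0,x_0+e,x_0+2e$ is asymptotic to $2e^2/x_0^2$. This is a contradiction.

*The leading row has the form (3.4).* Lemma A.1(b) now gives $\mathcal Lf(0,i)\ge0$ for every $f$ as above. The quantities $f''(0,i)$ and $f(0,j)$, $j\ne i$, can be given arbitrary positive values. Apart from $f(0,i)=f'(0,i)=0$, the finitely many other derivatives that enter row $i$ can be given arbitrary real values. So the coefficients of those other derivatives vanish, while $\alpha_i\ge0$ and $R_{ij}\ge0$ for $j\neq i$. The identity $\mathbf Q\mathbf 1=0$ passes to Schur complements, so the rows of $R$ sum to zero.

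*The induction.* A passive phase $j$ has a nonzero leading row, so $R_{jj}<0$. Its diagonal entry is therefore invertible, and $j$ is not the only remaining phase. Eliminating it preserves (A.1), with $\Pi$ composed with the jump distribution from $j$. The coefficient of $x^{d_i}$ in another row $i$ changes only by
$$R_{il}\longmapsto R_{il}+R_{ij}R_{jl}/|R_{jj}|.\tag{A.2}$$
In particular, active phases stay active with the same $\alpha_i,\beta_i$, and positive rates between distinct remaining phases stay positive.

*The recurrent classes.* By (3.3), passive phases survive only when $m'\le m$ and $\bar v>0$. They then exceed $M$ and lead upward to arbitrarily large phases, so they are transient. When $I$ is infinite, (3.3) still describes all but finitely many rows. Hence an infinite recurrent class requires $m'=m+1$ and $\bar v<0$. In that case $e^{\varepsilon y}$ is a Lyapunov function for $R$, which gives positive recurrence and all moments. $\square$

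The same description shows that $R$ has finitely many recurrent classes, apart from the large absorbing phases that occur when $m'\ge m+2$.

### A.2 Cells and gluing

Let $\mathcal E$ be full. Put $\iota_k(z)=|u_k|/x+|v_k|/y$, so that $\Lambda=\sum_k\theta_kz^{\nu_k}\iota_k$. If $H$ has bounded first and second derivatives in logarithmic coordinates, then, as $\min(x,y)\to\infty$,
$$\Delta_kH=O(\iota_k),\qquad QH=\langle F,\nabla H\rangle+o(\Lambda).\tag{A.3}$$

Fix a large $T$ and small $\delta,\eta$. The following curves are called *gates*:

* $\Gamma(w,\pm T)$, for each edge direction $w$;
* $\Gamma(w,\tau_*\pm\delta)$, for each edge direction $w$ and each zero $\tau_*$ of $A_w$;
* $\Gamma((1,\eta),0)$ and $\Gamma((\eta,1),0)$.

We take $\eta$ so small that all edge directions and rest curves lie between the last two gates. The *collar* of a gate $\Gamma(w,\tau_0)$ is $\{|\tau_w-\tau_0|\le\delta/2\}$. At far states the collars are disjoint. On each of them $\langle F,\nabla\tau_w\rangle/\Lambda$ has constant sign and is bounded away from zero. So each gate has an upstream and a downstream side.

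The gates divide the far states into a row of *cells*, each taken together with its adjacent collars. The two *boundary cells* lie in $\Omega$ and in its counterpart for the $y$-axis. The others are *bulk cells*, and each contains at most one rest curve. On a cell bounded by gates of different directions, $F/\Lambda$ is as close as we wish to the constant of the sector, once $T$ is large. It follows that:

* a bulk cell without a rest curve has exactly one exit gate $\Gamma(w,\tau_0)$, and $\langle F,\nabla\tau_w\rangle/\Lambda$ is bounded away from zero on the whole cell;
* the flow enters the cell of an attracting rest curve through both gates.

**Lemma A.2.** *Let $W$ and $W'$ have polynomial growth on a collar. Suppose that $H=W-W'$ is positive and $\Delta_kH=o(H)$ there. For every $N$ there is a cut-off $\varphi\in[0,1]$, equal to $1$ near the upstream side and $0$ near the downstream side, such that*
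$$Q\big(\varphi W+(1-\varphi)W'\big)\le\varphi\,QW+(1-\varphi)\,QW'+|z|^{-N}.$$

**Proof.** Rescale $\tau_w$ affinely to a coordinate $\sigma\in[-2,2]$ that increases along the flow. Let $\varphi$ decrease from $1$ to $0$ with $\varphi'(\sigma)=-c(1-\sigma^2)_+^{L}$. The term to be estimated is
$$\sum_k\lambda_k\,\Delta_k\varphi\;H(z+\zeta_k).$$
Let $\iota=\max_k\iota_k$, which is $O(|z|^{-c})$ on the collar. Where $1-|\sigma|\ge\sqrt\iota$, the derivative $\varphi'$ changes by a factor $1+o(1)$ over one jump. The sum is then $\varphi'H\,(\langle F,\nabla\sigma\rangle+o(\Lambda))\le0$. Elsewhere $\Delta_k\varphi=O(\iota^{L/2})$, and it suffices to take $L$ large. $\square$

We construct two kinds of local functions on a cell.

* A *logarithmic function* is a function $W\to\infty$ with $QW\le-|z|^{-N}$ for some $N$, such that $W\asymp\log|z|$ and $\Delta_kW=o(W)$ on the collars.
* A *power family* consists of functions $W_s$, for all large $s$, with $|z|^{cs}\le W_s\le|z|^{Cs}$ and $QW_s\le-|z|^{cs}$, such that $\Delta_kW_s=o(W_s)$ on the collars. Here $c,C$ do not depend on $s$.

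A thin state-space is regarded as one boundary cell without collars.

### A.3 Boundary cells

**Lemma A.3.** *Consider $R$ on a closed subset of $I$. Let $\varphi,\psi$ have polynomial growth, with $R\psi\le\varphi$ outside a finite set. Suppose that $\pi_{\mathcal C}(\varphi)\ge0$ for every recurrent class, with strict inequality for the infinite ones. Then there is $h=\psi+O(1)$ with $Rh\le\varphi$ everywhere.*

**Proof.** We have $\pi_{\mathcal C}(R\psi)=0$. Setting $\varphi-R\psi$ equal to zero outside a large finite set therefore gives a finitely supported $\varphi_0\le\varphi-R\psi$ with $\pi_{\mathcal C}(\varphi_0)\ge0$ for all $\mathcal C$.

Mark one phase in each recurrent class. Let $-h_0(i)$ be the expected time-integral of $\varphi_0$ along the minimal $R$-chain started at $i$ and stopped at the marked phases. This function is bounded, since the expected time spent in any fixed unmarked phase is bounded uniformly in $i$. At unmarked phases $Rh_0=\varphi_0$. At a marked phase $i\in\mathcal C$, the identity $\pi_{\mathcal C}(Rh_0)=0$ gives
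$$Rh_0(i)=\varphi_0(i)-\pi_{\mathcal C}(\varphi_0)/\pi_{\mathcal C}(i)\le\varphi_0(i).$$
Take $h=\psi+h_0$. $\square$

**Lemma A.4.** *Suppose that the $x$-axis has no escape route, and let $\eta$ be small.*

* **(a)** *There are $W$ on $\Omega$ and $N$ such that*
$$W=t+\sqrt t+\psi(y)+O(1),\qquad QW\le-x^{-N},\qquad x\big(W(x,y)-W(x-1,y)\big)\to1.$$
*Without overshoot, $\psi=O(\log(1+y))$ and $W$ is a logarithmic function for the boundary cell. With overshoot, $\psi=Cy^{n'-n+1}$ and $\log W$ is a logarithmic function.*
* **(b)** *If the axis has no expansion, the cell has a power family.*
* **(c)** *If the axis has an expansion, there is a function satisfying (F4).*

**Proof.** (a) Let $Z$ be the union of the recurrent classes with $\chi=0$. It is finite, by Assumption 3.2 when $\mathcal E$ is full. Put
$$\varphi=-\beta\ \text{ on }Z,\qquad\varphi=-\beta-\varepsilon\Big(|\beta|+\frac1{1+y}\Big)\ \text{ off }Z.$$
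For small $\varepsilon$, we have $\pi_{\mathcal C}(\varphi)>0$ on every class outside $Z$.

If $I$ is finite, take $\psi=0$. Otherwise (3.3) gives $R\psi\le\varphi$ at large phases with the following choices, where $C$ is large.

* Suppose that $m'\le m$, or that $m'=m+1$ and $n'<n$. Then $\beta_y=O(y^{n-1})$. Take $\psi=-C\bar v\log(1+y)$, for which $R\psi\sim-C\bar v^2y^{n-1}$.
* In the other cases, if $\bar u<0$, take $\psi=0$.
* In the other cases, if $\bar u>0$, the absence of (E2) and (E3) forces an overshoot. Take $\psi=Cy^{n'-n+1}$, for which $R\psi\sim C(n'-n+1)\bar v\,y^{n'}$.

Let $h$ be given by Lemma A.3. On a class $\mathcal C\subset Z$, the function $\beta+Rh$ is nonpositive with mean zero, so it vanishes. Consequently
$$\pi_{\mathcal C}(\alpha+\beta h)=\pi_{\mathcal C}(\alpha)+\tfrac12\sum_{i\ne j}\pi_{\mathcal C}(i)R_{ij}(h_j-h_i)^2>0 .$$
Indeed, equality would make $\alpha=0$, $h$ constant and $\beta=0$ on $\mathcal C$, whereas its phases are active. We can therefore choose $h'$ on $Z$ with $Rh'<(\alpha+\beta h)/4$. Define
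$$f=t+\sqrt t+h+\mathbf 1_Z\Big(\frac h{2\sqrt t}+\frac{h'}{t^{3/2}}\Big).$$
On $Z$ we obtain
$$\mathcal Lf=t^{-3/2}\big(Rh'-(\alpha+\beta h)/4\big)+O(t^{-5/2}).$$
Off $Z$, $\mathcal Lf$ is at most $\beta+Rh+|\beta|/(2\sqrt t)$, plus a term $O(t^{-1/2})$ at finitely many phases. Hence $\mathcal Lf\le-ct^{-3/2}/(1+y)$ on all of $I$, for large $t$.

Lemma A.1 shows that $W=\hat f$ has the three displayed properties. Without overshoot, $W\asymp t$ on $\Omega$ for small $\eta$. With overshoot, $Q\log W\le QW/W$ by concavity, and $W\sim\psi(y)$ on the collar. This proves (a).

(b) Here $\alpha=0$ and $\beta\le0$, so there is no overshoot. Since $f>0$ at the relevant states,
$$\mathcal L(e^{st}f)=e^{st}(s\beta f+\mathcal Lf)\le e^{st}\mathcal Lf.$$
The lifts of $e^{st}f$ equal $x^s(W+o(1))$ and form a power family.

(c) Let $i$ be a phase with $\alpha_i>0$ or $\beta_i>0$. Choose $s>0$ with $\alpha_is^2+\beta_is+R_{ii}>0$, and put $f=-e^{st}\mathbf 1_{\{i\}}$. Let $U=(-\tilde f)_+$ on the far part of $\Omega$, and $U=0$ elsewhere. It is unbounded and has polynomial growth. It is positive only off the rim and on the phases $J\cup\{i\}$. There $QU\ge-Q\tilde f>0$. $\square$

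### A.4 Bulk cells

**Lemma A.5.** *Consider a bulk cell with no attracting outward rest curve.*

* **(a)** *It has a logarithmic function $W$. If both species degrade, then $QW\le-c$.*
* **(b)** *If it has no rest curve with $B>0$, it has a power family.*
* **(c)** *If it has a rest curve with $B>0$, there is a function satisfying (F4).*

**Proof.** On a bulk cell $\log x\asymp\log|z|$ and $\Lambda\ge c/|z|$. With degradation, $\Lambda\ge c$. Three cases are immediate.

* If there is no rest curve, let $\Gamma(w,\tau_0)$ be the exit gate. Take $W=\log x\pm L(\tau_w-\tau_0)$, with the sign that makes the second term decrease along the flow. This term is bounded below on the cell. By (A.3), $QW\le-\Lambda$ for large $L$.
* If there is a rest curve with $B<0$, take $W=\log x$. Then $QW\le-c\Lambda$.
* If there is an attracting inward rest curve, take $W=\log\ell(z)$ with $\ell$ as in (3.2). For small $\delta$,
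$$QW=\frac{P_\ell+o(P_\ell^+)}{\ell(z)}\le-c\,\frac{P_\ell^+}{\ell(z)}.$$
Here $P_\ell^+\ge c$, and degradation gives $P_\ell^+\ge c\,\ell(z)$.

In these cases $\Delta_kW\to0$ and $\sum_k\lambda_k|\Delta_kW|\le C|QW|$. So $W_s=e^{sW}$ is a power family.

It remains to treat a rest curve $\Gamma(w,\tau_*)$ in an edge direction, with $\mu=A_w'(\tau_*)>0$ and $B\ge0$. Here we use the noise.

*A transverse coordinate.* Put $r=x^{1/w_1}$, $\rho=1/r$ and $\tau=\tau_w$. Call reaction $k$ *frequent* if $\langle w,\nu_k\rangle\ge d_w$, and write $\sum'$ for sums over such reactions. On the cell, frequent reactions have $\lambda_k\ge c\Lambda$, and the others have $\lambda_k=O(\rho\Lambda)$. Consider the vector field
$$X=\Lambda^{-1}{\sum}'\lambda_k\,(u_k\partial_x+v_k\partial_y).$$
The functions $X\tau=\mathsf A(\tau,\rho)$ and $X\log r=\mathsf B(\tau,\rho)$ are analytic near $(\tau_*,0)$. They satisfy $\mathsf A(\tau,0)=A_w(\tau)$ and $\mathsf B(\tau_*,0)=B$.

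For any $N$ there is a polynomial $\gamma$ with $\gamma(0)=\tau_*$ and
$$\mathsf A(\gamma(\rho),\rho)+\rho\gamma'(\rho)\,\mathsf B(\gamma(\rho),\rho)=O(\rho^N).$$
Indeed, its $j$-th coefficient enters the equation at order $\rho^j$ with the factor $\mu+jB>0$. The coordinate $\xi=\tau-\gamma(\rho)$ then satisfies
$$X\xi=\big(\mu+O(|\xi|+\rho)\big)\xi+O(\rho^N).$$

*The scale of the noise.* Define $\kappa$ by ${\sum}'\lambda_k\iota_k^2\asymp\Lambda\rho^{2\kappa}$. Then $\kappa>0$, and $\iota_k=O(\rho^\kappa)$ for frequent $k$. Take $N>\kappa$ and put $\omega=\xi r^\kappa/\sigma$, with a constant $\sigma$ to be chosen. We have
$$\Delta_k\omega=\frac{r^\kappa}\sigma\Big(\frac{w_1v_k}y-\frac{w_2u_k}x+O\big((|\xi|+\rho)\iota_k\big)\Big).$$
Thus $|\Delta_k\omega|\le C/\sigma$ for frequent $k$. If $B>0$, both terms of $\Lambda$ are of order $\Lambda$. This gives $2\kappa\le\min(w_1,w_2)$, and so $\Delta_k\omega\to0$ in that case.

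Write $E$ for any error of size $O(|\xi|)+o(1)$, and put $\mu'=\mu+\kappa B$. The preceding formulas give
$$\Lambda^{-1}{\sum}'\lambda_k\Delta_k\omega=(\mu'+E)\,\omega+o(1),\qquad\Lambda^{-1}{\sum}'\lambda_k(\Delta_k\omega)^2=2b+E,$$
where $b=b_0/\sigma^2$ for a constant $b_0$.

We claim that $b_0>0$. If $w_1\ne w_2$, this holds because $|w_1v_k/y-w_2u_k/x|\asymp\iota_k$. If $w_1=w_2$, then $b_0=0$ would make $\tau_*$ singular. By (3.5) we would have $\mu=-B\le0$, which is false.

Let $g$ be a smooth function for which $g'$, $\omega g'$, $g''$ and $g'''$ are bounded. The non-frequent reactions contribute only $O(\Lambda\rho\log r)$ to $Qg(\omega)$. Taylor's theorem therefore gives
$$\Lambda^{-1}Qg(\omega)=\mu'\omega g'+bg''+O\big(b\,{\max}'|\Delta_k\omega|\big)+E,\tag{A.4}$$
where the maximum is over frequent reactions and the constant in the $O$-term does not depend on $\sigma$. Choose $g$ by
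$$g(0)=0,\qquad g'(\omega)=e^{-\omega^2/2}\int_0^\omega e^{v^2/2}\,dv .$$
It has the required bounds. It also satisfies $g''+\omega g'=1$, $\omega g'\ge0$ and $0\le g\le\log(1+|\omega|)+C$. Hence $g(\omega)\le\kappa\log r+C$ on the cell. On the collars $|\omega|\asymp r^\kappa$, so $\Delta_kg(\omega)\to0$ there.

*The case $B>0$.* Choose $\sigma$ so that $b=\mu'$. Then $Qg(\omega)=\Lambda(\mu'+E)$. For $0<\varepsilon<\mu/B$, the function
$$W=(\kappa+\varepsilon)\log r-g(\omega)$$
satisfies $W\asymp\log r$ and $QW=\Lambda(\varepsilon B-\mu+E)$. Taking $\delta$ small proves (a).

For (c), let $g_1(\omega)=e^{-5\omega^2}-e^{-5}$. Where $|\omega|\le1$, formula (A.4) yields
$$Q\big(r^sg_1(\omega)\big)=\Lambda r^s\big(sBg_1+\mu'(\omega g_1'+g_1'')+o(1)\big).$$
We have $\omega g_1'+g_1''>0$ for $1/2\le|\omega|\le1$, and $g_1>0$ for $|\omega|\le1/2$. So the right side is positive for large $s$. The function $U=r^sg_1(\omega)_+$, extended by zero, satisfies (F4). It is unbounded on $\mathcal E$ by Proposition 2.1, since bounded steps change $\omega$ by $o(1)$.

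*The case $B=0$.* Choose $\sigma$ so large that $b\le\mu$ and the $O$-term in (A.4) is at most $b/2$ in absolute value. Since $\mu\omega g'+bg''\ge b$, we get $Qg(\omega)\ge\Lambda(b/2+E)$. Also $Q\log r=\Lambda E$. For small $\delta$, the function $W=(\kappa+1)\log r-g(\omega)$ proves (a).

For (b), the quotient $\mathsf B(\tau,0)/\mathsf A(\tau,0)$ is analytic at $\tau_*$. By (A.3), the function
$$H=\log r-\int_{\tau_*}^{\tau}\frac{\mathsf B(v,0)}{\mathsf A(v,0)}\,dv$$
satisfies $QH=o(\Lambda)$. Put $W_s=\exp(sH-\varepsilon g(\omega))$, with $\varepsilon$ small and $\varepsilon\kappa<1$. The non-frequent reactions contribute $O(\Lambda\rho\,r^{\varepsilon\kappa})=o(\Lambda)$ to $QW_s/W_s$. For the frequent ones we use $e^v-1\le v+v^2$ for $|v|\le1$. This gives
$$QW_s\le\Lambda W_s\big(-c\varepsilon+C\varepsilon^2+o(1)\big),$$
with $c,C$ independent of $s$. So $W_s$ is a power family. $\square$

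### A.5 Proofs of the theorems

**Proof of Theorem 4.1(A).** *Route (E1).* On the cell of the curve let $W=1/\ell(z)$, with $\ell$ as in (3.2). If the curve lies in a sector, take $\ell=x$. Then $W\to0$ and
$$QW\le-cP_\ell^+/\ell(z)^2\le-c|z|^{-2}.$$
The flow enters through both gates, so Lemma A.2 joins $W$ to the constant $1$ outside the cell. Call the result $V$. Where $V<1/2$ the weight of $W$ is at least $1/2$, so $QV<0$ there. By Proposition 2.1, $\inf_{\mathcal E}V=0$. Thus $\min(V,1/2)$ satisfies (F3).

*Route (E3).* For a large constant $M'$ and $y\ge M'$ in $\Omega$, we have $Q(1/y)\le-cx^my^{n-2}$. So $W=1/\max(y,M')$ satisfies $QW\le0$ on the boundary cell, and $QW\le-c|z|^{-2}$ on its collar. In the adjacent sector $\Phi$ is a positive multiple of $(\bar u,0)$, so the flow enters this cell. We conclude as for (E1).

*Route (E2).* Let $\chi(\mathcal C)>0$, and take $q$ large and $\varepsilon$ small. Apply Lemma A.3 on $\mathcal C$ with $\psi=y^q$ and $\varphi=\beta-\varepsilon(1+y)^{q-1}$. If $\mathcal C$ is infinite, its hypothesis holds because $R\psi\sim q\bar v\,y^{n+q-1}$ with $\bar v<0$ and $n\ge1$.

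Let $f=1/t+h/t^2$ on $\mathcal C$, and $f=1$ on the other phases of $I$. On $\mathcal C$,
$$\mathcal Lf\le-\varepsilon t^{-2}(1+y)^{q-1}+O\big(t^{-3}(1+y)^{q+b_*}\big),\qquad b_*=\max_kb_k .$$
The inequality $f<1/2$ forces $y=O(t^{2/q})$. For $q>2b_*+2$, it therefore implies $\mathcal Lf\le-ct^{-2}$.

Let $V=\min(\tilde f,1/2)$ on the far part of $\Omega$, and $V=1/2$ elsewhere. By Lemma A.1, $V$ is positive, equals $1/2$ on the rim, and has infimum zero. Where $V<1/2$ we have $QV\le Q\tilde f<0$. So (F3) applies. $\square$

**Proof of Theorem 4.1(B) and (C).** Suppose that there is no escape route. By Lemmas A.4 and A.5, every cell has a logarithmic function. The cells form a path. So we can multiply these functions successively by positive constants until, on each collar, the upstream function is at least twice the downstream one. Lemma A.2, with $N$ large, joins them into a function satisfying (F1). The chain is therefore recurrent.

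If there is an expansion, Lemma A.4(c) or A.5(c), together with (F4), shows that the chain is not moment-stable. This proves (B).

If there is no expansion, every cell has a power family. The flow orients the path of cells without cycles. We choose the exponents $s$ from downstream to upstream, so that on each collar the upstream function is again at least twice the downstream one. Given $p$, we also take all exponents large enough that $QW_s\le-|z|^p$. Lemma A.2 and (F2) give positive recurrence and a finite $p$-th moment. Since $p$ is arbitrary, (C) follows. $\square$

**Proof of Theorem 4.2.** Number the reactions so that $\theta_1,\theta_2$ are the degradation rate constants. Let $\mathcal G$ be the set of $\theta$ that satisfy the hypotheses of Theorem 4.1 and have neither an escape route nor a coupled overshoot. It is measurable, by Proposition 3.3, Theorem 4.1 and the fact that recurrence is a Borel condition on $\theta$. It suffices to prove positive recurrence for almost every $\theta\in\mathcal G$.

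Almost every point of $\mathcal G$ is a density point of $\mathcal G$ along each coordinate line. So we may assume that $\mathcal G$ contains a point $\theta'$ that differs from $\theta$ only in having $\theta_1'<\theta_1$. Let $W$ be the function of Lemma A.4(a) for $\theta'$. Then
$$Q_\theta W=Q_{\theta'}W-(\theta_1-\theta_1')\,x\big(W(x,y)-W(x-1,y)\big)\le-c .$$
We treat the $y$-axis in the same way, lowering $\theta_2$ instead. On the bulk cells, Lemma A.5(a) already gives $Q_\theta W\le-c$.

The presence of an overshoot on the $x$-axis does not depend on $\theta_1$, because it requires $n'\ge1$. The same holds for the $y$-axis and $\theta_2$. If neither axis has an overshoot, we glue as before and apply (F2) with $p=0$.

Suppose finally that one axis, say the $x$-axis, has an overshoot with $m=0$. The reactions with reactant vector $(1,n')$ change $x$ and involve $\mathbf S_2$. An overshoot on the $y$-axis would therefore be coupled, so there is none. Since $m=0$, the quantity $Q_\theta\psi$ depends only on $y$. It is negative for large $y$ because $\bar v<0$, and hence at all far states of the other cells.

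On the boundary cell of the $x$-axis, $W-\psi=t+\sqrt t+O(1)$. Use Lemma A.2 to glue $W-\psi$ to suitable multiples of the other local functions, and then add $\psi(y)$ everywhere. The resulting function $V$ tends to infinity and satisfies $Q_\theta V\le-c$ at far states. By (F2), the chain is positive recurrent. $\square$
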